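# Selfless C\*-algebras of Burnside groups of even exponent and of their subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n$ be sufficiently large and either odd or divisible by $2^9$. We prove that a nontrivial subgroup of the free Burnside group $B(m,n)$ has completely selfless reduced C\*-algebra if and only if it has no nontrivial finite normal subgroup. In particular, $C^*_r(B(m,n))$ is simple, has a unique trace, stable rank one and strict comparison for these even exponents. We also prove results for periodic quotients of hyperbolic groups, and for relatively free groups of infinite rank in arbitrary varieties.

## 1. Introduction

### Previous results

Olshanskii and Osin [OO] proved that $C^*_r(B(m,n))$ is simple and has a unique trace for $m\ge2$ and all large odd $n$. Breuillard, Kalantar, Kennedy and Ozawa [BKKO] proved C\*-simplicity for every group with trivial amenable radical and only countably many amenable subgroups. For large odd $n$, this also covers the non-cyclic subgroups of $B(2,n)$.

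A much stronger conclusion is *selflessness*, introduced by Robert [Ro]. A tracial C\*-algebra $(\mathcal A,\tau)\ne\mathbb C$ is selfless if its diagonal embedding into some ultrapower extends to a trace-preserving embedding of the reduced free product $(\mathcal A,\tau)*(\mathcal A,\tau)$. This implies simplicity, uniqueness of the trace and of the quasitrace, stable rank one and strict comparison [Ro, Theorem 3.1]. Ozawa introduced a combinatorial property $\mathrm P_{\rm PHP}$ of a group $G$, recalled in §2. It implies that $C_r^*(G)$ is *completely selfless*, a version of selflessness compatible with minimal tensor products [Oz, Theorem 14].

The best previous result on Burnside groups is due to Cascioli [Ca]: $B(m,n)$ has $\mathrm P_{\rm PHP}$ for all $m\geq 2$ and all odd $n\ge557$. It concerns the whole group and odd exponents.

### New results

**Theorem A.** *There is $n_0$ with the following property. Let $n\ge n_0$ be odd or divisible by $2^9$, and let $m\ge2$ be a cardinal. For a nontrivial subgroup $H\le B(m,n)$, the following are equivalent:*

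1. *$H$ has no nontrivial finite normal subgroup;*
2. *$H$ is C\*-simple;*
3. *$H$ has $\mathrm P_{\rm PHP}$;*
4. *$C^*_r(H)$ is completely selfless.*

*These conditions hold for $H=B(m,n)$. If $n$ is odd, they hold for every non-cyclic subgroup $H$.*

This goes beyond [OO] and [Ca] in two ways.

First, it covers even exponents, including all large powers of $2$. For these I know of no earlier proof even of C\*-simplicity. The criterion of [BKKO] does not apply, because these groups have continuum many locally finite subgroups [IO].

Second, it decides selflessness for every subgroup, which is new for odd exponents too. Condition (1) is a real restriction on non-amenable subgroups: in the even case $B(m,n)$ contains $\mathbb Z/2\times B(\aleph_0,n)$ [IO].

The main step works in greater generality.

**Theorem B.** *Let $\Gamma$ be a non-elementary hyperbolic group. There is $p\geq1$ such that the following hold for every sufficiently large multiple $n$ of $p$.*

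1. *Every amenable subgroup of $\Gamma/\Gamma^n$ is locally finite.*
2. *Every nontrivial C\*-simple subgroup of $\Gamma/\Gamma^n$ has $\mathrm P_{\rm PHP}$.*

*If $\Gamma$ is torsion-free, they also hold for all large odd $n$. If $\Gamma$ is free, one can take $p=128$.*

An independent argument, without small cancellation, treats all varieties.

**Theorem C.** *Let $W$ be a non-amenable relatively free group of infinite rank in any variety, and let $R$ be its amenable radical. Then $W/R$ has $\mathrm P_{\rm PHP}$. In particular, $C^*_r(W)$ is completely selfless if and only if $R=1$.*

The constant $n_0$ is not explicit, so the bound $557$ of [Ca] is not improved. Even exponents not divisible by $2^9$ are reached only through Theorems B and C.

### Method

We use the approximation of periodic groups by groups acting on hyperbolic spaces, due to Delzant and Gromov [DG] and extended to even exponents by Coulon [Co2]. The key new statement is Proposition 4.3: every uniformly quasi-geodesic binary tree in one of these spaces contains a ray that survives all later quotients. The ray is built by an avoidance strategy modelled on Schmidt's games [Sc].

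This rules out finite configurations of large degree in the limit group. From there we obtain Ozawa's sets by induction and compactness, a step with the same outline as in [Ca].

## 2. Ozawa's property

A group $G$ has $\mathrm P_{\rm PHP}$ if the following holds for every finite $F\subset G$, every $\eta>0$ and all large $M$. There are $t_1,\dots,t_M\in G$ and $C_i\subset D_i\subset G$ such that:

- the sets $fC_i$ and $ft_i^{-1}(G\setminus D_i)$, for $f\in F$ and $1\le i\le M$, are pairwise disjoint;
- every $y\in G$ lies in $D_i\cup t_i^{-1}(G\setminus C_i)$ for at most $\eta\sqrt M$ values of $i$.

We use a symmetric formulation. Throughout, $F$ is finite and contains $1$, and $I=\{\pm1,\dots,\pm M\}$. An **$(F,M,r)$-system** in $G$ consists of elements $t_s\in G$ and subsets $C_s\subset G$, for $s\in I$, such that $t_{-s}=t_s^{-1}$ and:

- **(S1)** the sets $fC_s$, for $(f,s)\in F\times I$, are pairwise disjoint;
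- **(S2)** for every $y\in G$, we have $t_sy\in C_s$ for all but at most $r$ indices $s$.

**Lemma 2.1.**

1. *If for every $F$ there is $r$ such that $(F,M,r)$-systems exist for all $M$, then $G$ has $\mathrm P_{\rm PHP}$.*
2. *A group with a $(\{1\},2,2)$-system is not amenable.*

*Proof.* (1) Put $C'_s=C_s\setminus t_sC_{-s}$. Each $y$ lies in at most one $C_{-s}$, so $(t_s,C'_s)$ is an $(F,M,r+1)$-system. Put $D_i=G\setminus t_iC'_{-i}$. Then $C'_i\subset D_i$ and $t_i^{-1}(G\setminus D_i)=C'_{-i}$, so (S1) gives the required disjointness. Moreover, $y\in D_i\cup t_i^{-1}(G\setminus C_i')$ exactly when $t_sy\notin C'_s$ for $s=i$ or $s=-i$. This happens for at most $r+1$ values of $i$.

(2) A left-invariant mean $\mathfrak m$ would satisfy $1\ge\sum_s\mathfrak m(C_s)=\sum_s\mathfrak m(t_s^{-1}C_s)\ge4-2$. ∎

## 3. Towers

Write $(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$. This is $1$-Lipschitz in each of its three arguments, and $(y|z)_x+(x|z)_y=d(x,y)$. A space is $\delta$-hyperbolic if $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$ for all points. Applying this twice gives
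$$(x|t)_w\ge\min\{(x|y)_w,(y|z)_w,(z|t)_w\}-2\delta.\tag{1}$$

We also use the cross-difference
$$[x,y;p,q]=\tfrac12\big(d(x,q)+d(y,p)-d(x,p)-d(y,q)\big)=(y|q)_x-(y|p)_x .$$
It is antisymmetric in each pair, is at most $d(x,y)$ in absolute value, and satisfies $[x,z;p,q]=[x,y;p,q]+[y,z;p,q]$. In a tree it is the signed length of $[x,y]\cap[p,q]$.

**Definition 3.1.** Fix $\delta>0$ and $A\ge10\delta$. Put $K=50A$, and let
$$0<\varepsilon\le\min\{\delta/(10K),\,(60K)^{-2}\}.\tag{2}$$
A **tower** for a group $G$ consists of:

- epimorphisms $G_0\to G_1\to\cdots$ with direct limit $G$;
- isometric actions of $G_k$ on $\delta$-hyperbolic length spaces $(X_k,d_k)$;
- equivariant maps $\zeta_k:X_k\to X_{k+1}$;
- families $\mathcal Y_k$ of subsets of $X_k$.

Define a pseudometric on $X_k$ by
$$\omega_k(x,y)=\sup\{[x,y;p,q]:Y\in\mathcal Y_k,\ p,q\in Y\},$$
with $\omega_k=0$ if $\mathcal Y_k$ is empty. We require the following for every $k$.

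- **(T1)** The map $\zeta_k$ is $\varepsilon$-Lipschitz.
- **(T2)** Let $P\subset G_k$ be finite. Suppose that $\langle P\rangle$ has bounded orbits, or that there are two points at distance at least $A$, each moved at most $10\delta$ by every element of $P$. Then $\langle P\rangle$ has finite image in $G$.
- **(T3)** Any three points of a set $Y\in\mathcal Y_k$ can be labelled $u,v,w$ so that $(v|w)_u\le A$. If $Y\ne Y'$ belong to $\mathcal Y_k$, then $[p,q;p',q']\le A$ for all $p,q\in Y$ and $p',q'\in Y'$.
- **(T4)** If $\varepsilon d_k(x,y)\le100\delta$ and $\omega_k(x,y)\le60K$, then $d_{k+1}(\zeta_kx,\zeta_ky)\ge(1-\varepsilon)\varepsilon d_k(x,y)$.

### The input from small cancellation theory

Let $\Gamma$ and $n$ be as in Theorem B, with $p$ the integer supplied by [Co2]. We use the following construction. For even exponents it is the induction of [Co2, §5.1 and Theorem 5.4], applied to free and hyperbolic groups in §5 of that paper. For odd exponents see [DG], [Co1] and [CSt, Proposition 10.1].

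There are constants $\delta$, $A_0$ and $\rho>\max\{1,2000\delta\}$, independent of $n$ and $k$. For large $n$ there are a rescaling factor $\varepsilon$ and epimorphisms $\Gamma=G_0\to G_1\to\cdots$ with limit $\Gamma/\Gamma^n$ such that:

- **(a)** $G_k$ acts properly and cocompactly on a $\delta$-hyperbolic length space $X_k$.
- **(b)** If a finite set $P\subset G_k$ generates a non-elementary subgroup, then the set of points moved at most $10\delta$ by all elements of $P$ has diameter at most $A_0$.
- **(c)** $G_{k+1}$ is obtained by killing the $n$-th powers of the short primitive loxodromic elements. Let $\mathcal Y_k$ be the family of their cylinders, that is, their $O(\delta)$-thickened axes. These sets are $2\delta$-quasiconvex. The $5\delta$-neighbourhoods of two distinct cylinders intersect in a set of diameter at most $A_0$.
- **(d)** $X_{k+1}=\dot X_k/\ker(G_k\to G_{k+1})$, where $\dot X_k$ is the cone-off of radius $\rho$ of the rescaled space $\varepsilon X_k$ along $\mathcal Y_k$. The quotient map is isometric on every ball of $\dot X_k$ of radius $\rho/20$ centred in $X_k$. (This part of the small cancellation theorem is also stated in [CSe, Theorem A.3].)

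The factor $\varepsilon$ has the form $\mathrm{const}/\sqrt{N_1}$. Here $N_1\le n$ is an auxiliary integer, which the induction step only requires to be large enough. The constants $\delta,\rho,A_0$ are fixed before $N_1$. Thus $\varepsilon$ can be taken as small as we wish, at the price of increasing the lower bound on $n$.

We recall the cone-off metric. The distance $\dot d(x,y)$ between $x,y\in X_k$ is the infimum of the costs of finite chains in $X_k$ from $x$ to $y$. A step from $z$ to $z'$ costs $\varepsilon d_k(z,z')$. If $z,z'$ lie in some $Y\in\mathcal Y_k$, it may instead be charged $\mu(d_Y(z,z'))$. Here $d_Y\ge\varepsilon d_k$ is the rescaled length metric of $Y$, and
$$\sinh\frac{\mu(t)}2=\sinh\rho\cdot\sin\Big(\frac12\min\Big\{\pi,\frac t{\sinh\rho}\Big\}\Big).$$

**Proposition 3.2.** *For $\Gamma$ and $n$ as in Theorem B, the group $\Gamma/\Gamma^n$ has a tower.*

*Proof.* Let $\zeta_k$ be the composition $X_k\to\dot X_k\to X_{k+1}$. Then (T1) is clear.

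By (a), elementary subgroups of $G_k$ are virtually cyclic, so they have finite image in the torsion group $\Gamma/\Gamma^n$. Together with (b), this gives (T2) for any $A>A_0$.

The first part of (T3) holds with a universal multiple of $\delta$, since a cylinder is a thickened axis. For the second part, use tree approximation. Up to $O(\delta)$, the number $|[p,q;p',q']|$ is the length along which almost geodesics from $p$ to $q$ and from $p'$ to $q'$ fellow travel. By quasiconvexity and (c), it is at most $A_0+O(\delta)$. So (T2) and (T3) hold with $A=A_0+O(\delta)$. Fix such an $A\geq10\delta$, and then choose $N_1$ so large that (2) holds.

It remains to check (T4). The inequalities $\sin u\ge u-u^3/6$ and $\operatorname{arsinh}u\ge u-u^3/6$ give $\mu(t)\ge t-t^3/12$ for $0\le t\le1$. Since $\mu$ is non-decreasing,
$$\mu(t)\ge(1-\varepsilon)\min\{t,\sqrt\varepsilon\}\qquad(t\ge0).$$
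Let $x,y$ be as in (T4), and put $b(z)=\varepsilon\,(y|z)_x$. This function is $1$-Lipschitz on $\varepsilon X_k$. Its oscillation on each $Y\in\mathcal Y_k$ is at most $\varepsilon\omega_k(x,y)\le\sqrt\varepsilon$. Hence every step from $z$ to $z'$ costs at least $(1-\varepsilon)|b(z)-b(z')|$, and
$$\dot d(x,y)\ge(1-\varepsilon)(b(y)-b(x))=(1-\varepsilon)\varepsilon d_k(x,y).$$
Also $\dot d(x,y)\le100\delta<\rho/20$. By (d), $d_{k+1}(\zeta_kx,\zeta_ky)=\dot d(x,y)$. ∎

Sections 4 and 5 use only Definition 3.1.

## 4. A surviving ray in every binary tree

We begin with a standard local-to-global lemma.

**Lemma 4.1.** *Let $y_0,\dots,y_l$ be points of a $\delta$-hyperbolic space, and let $c\geq0$. Suppose that $(y_{i-1}|y_{i+1})_{y_i}\le c$ and $d(y_i,y_{i+1})\ge2c+4\delta$ for all $i$. Then, for $a\le b\le e$,*
$$(y_a|y_e)_{y_b}\le c+2\delta,\qquad d(y_a,y_e)\ge2\delta(e-a).$$

*Proof.* We show by induction on $b\ge a$ that $(y_a|y_{b+1})_{y_b}\le c+\delta$. This is trivial for $b=a$. For $b>a$, the inductive hypothesis gives
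$$(y_a|y_{b-1})_{y_b}=d(y_{b-1},y_b)-(y_a|y_b)_{y_{b-1}}\ge c+3\delta.$$
The claim then follows from hyperbolicity and $(y_{b-1}|y_{b+1})_{y_b}\le c$. It implies $d(y_a,y_{b+1})\ge d(y_a,y_b)+2\delta$, which gives the second assertion.

By symmetry, $(y_e|y_{b+1})_{y_b}\ge c+3\delta$ for $e>b$. For $a<b<e$, the first assertion follows from (1) applied to $y_{b-1},y_a,y_e,y_{b+1}$. The other cases are trivial. ∎

Fix a tower. A **$K$-path** in $X_k$ is a finite sequence of pairwise distinct points $x_i$ such that $d_k(x_i,x_{i+1})\le K$ for all $i$, and $(x_a|x_e)_{x_b}\le K$ whenever $a\le b\le e$.

**Lemma 4.2.** *Let $(x_i)$ be a $K$-path in $X_k$ with $\omega_k(x_i,x_j)\le60K$ for all $i,j$. Then $(\zeta_kx_i)$ is a $K$-path in $X_{k+1}$.*

*Proof.* Write $d'=\varepsilon d_k$, and write $\bar d$ for the distance between images. By (2), the steps of the path have $d'$-length at most $\varepsilon K\le\delta/10$. For pairs of points of the path, (T1) and (T4) give
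$$\bar d\le d',\qquad\text{and}\qquad\bar d\ge(1-\varepsilon)d'\ \text{ if }d'\le100\delta.\tag{3}$$

Fix $a\le b\le e$ and mark the index $b$. Moving from $b$ towards $e$, repeatedly mark the first index whose point is at $d'$-distance at least $10\delta$ from the last marked point. Do the same moving from $b$ towards $a$.

Consecutive marked points satisfy $10\delta\le d'\le11\delta$, so $\bar d\ge9\delta$. By (3), three consecutive marked points have $\bar d$-Gromov product at most $\varepsilon K+11\varepsilon\delta\le\delta$ at the middle one. Thus Lemma 4.1 applies to their images, with $c=\delta$. The two extreme marked points are within $d'$-distance $10\delta$ of $x_a$ and $x_e$. Therefore
$$(\zeta_kx_a|\zeta_kx_e)_{\zeta_kx_b}\le23\delta\le K.$$

It remains to see that $\bar d(x_b,x_e)>0$ for $b<e$. If $d'(x_b,x_e)\le100\delta$, this follows from (3). Otherwise at least nine indices after $b$ are marked, and Lemma 4.1 gives $\bar d(x_b,x_e)\ge18\delta-10\delta>0$. ∎

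**Proposition 4.3.** *Let $\mathcal T$ be the infinite rooted tree in which every vertex has two children. Suppose that its vertices are mapped to $X_{k_0}$ so that every geodesic segment of $\mathcal T$ becomes a $K$-path. Then $\mathcal T$ has an infinite ray whose vertices have pairwise distinct images in $X_k$ for every $k\ge k_0$.*

*Proof.* Renumber so that $k_0=0$, and let $x_0$ be the root. We use the same name for a vertex and its images.

Call a segment of $\mathcal T$ **$(k,L)$-good** if $\omega_j(x,y)\le L$ for all its vertices $x,y$ and all $j<k$. By Lemma 4.2 and induction,
$$\text{every $(k,60K)$-good segment is a $K$-path in $X_k$.}\tag{4}$$

Call a child $x'$ of a vertex $x$ **$k$-dangerous** if there are a descendant $z$ of $x'$ (possibly $x'$ itself), a set $Y\in\mathcal Y_k$ and points $p,q\in Y$ such that $[x_0,z]$ is $(k,30K)$-good and, in $X_k$,
$$(x_0|p)_x\ge10K,\qquad(z|q)_x\ge10K.$$

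*Step 1: at most one child of $x$ is $k$-dangerous.*

Suppose both are, with witnesses $(z,Y,p,q)$ and $(z',Y',p',q')$. The segment $[z,z']$ is the union of $[z,x]$ and $[x,z']$. Each $\omega_j$ is a pseudometric, so this segment is $(k,60K)$-good. By (4), the products $(z|z')_x$, $(x_0|z)_x$ and $(x_0|z')_x$ are at most $K$. Hyperbolicity and (1) now give
$$(p|p')_x\ge9K,\qquad(q|q')_x,\ (p|q)_x,\ (p|q')_x,\ (p'|q)_x\le2K.$$
Hence
$$[p,q;p',q']=(p|p')_x+(q|q')_x-(p|q')_x-(q|p')_x\ge5K>A.$$
By (T3), $Y=Y'$.

The points $p,q,q'\in Y$ are at distance at least $10K$ from $x$. For every labelling of them as $u,v,w$,
$$(v|w)_u=d_k(x,u)-(u|v)_x-(u|w)_x+(v|w)_x\ge6K>A.$$
This contradicts (T3).

*Step 2: construction of the ray.*

Let $x_1$ be either child of $x_0$. Given $x_i$ with $i\ge1$, let $2^k$ be the largest power of $2$ dividing $i$. Choose a child $x_{i+1}$ of $x_i$ that is not $k$-dangerous.

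We claim that all segments of this ray are $(k,30K)$-good for every $k$. By (4), this proves the proposition.

The claim is vacuous for $k=0$. Suppose that it holds for $k$ and fails for $k+1$. Then there are $a<e$ and $p,q\in Y\in\mathcal Y_k$ such that $\beta(i)=[x_a,x_i;p,q]$, computed in $X_k$, satisfies $\beta(e)>30K$. We have $\beta(a)=0$, and by (T1),
$$|\beta(i+1)-\beta(i)|\le\varepsilon^kK\le2^{-k}K.$$
Let $j>a$ be the first index with $\beta(j)\ge15K$. Then $\beta(j)\le16K$ and $e-j>14\cdot2^k$. Choose $i\in[j,j+2^{k+1})$ with $i\equiv2^k\pmod{2^{k+1}}$. Then $a<i<e$ and $13K\le\beta(i)\le18K$.

Put $x=x_i$. Since
$$\beta(i)=(x_a|p)_x-(x_a|q)_x,\qquad\beta(e)-\beta(i)=(x_e|q)_x-(x_e|p)_x,$$
we obtain $(x_a|p)_x\ge13K$ and $(x_e|q)_x\ge12K$. In particular $d_k(x,x_a)\ge13K$. By (4),
$$(x_0|x_a)_x=d_k(x,x_a)-(x_0|x)_{x_a}\ge12K.$$
Thus $(x_0|p)_x\ge12K-\delta$. So $x_{i+1}$ is $k$-dangerous, with witness $z=x_e$. This contradicts its choice. ∎

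## 5. Proof of Theorem B

**Proposition 5.1.** *Let $G$ have a tower, and let $H\le G$ be a subgroup that is not locally finite. Let $1\in F\subset H$ be finite and let $M\ge1$. Suppose there is a finite set $S\subset H$ with the following property:*

> $(*)$ *For every finite subgroup $E\le G$ there are $a_s\in S$, for $s\in I$, such that the cosets $fa_sE$, for $(f,s)\in F\times I$, are pairwise distinct.*

*Then $H$ has an $(F,M,2)$-system.*

*Proof.* Enlarge $S$ so that it generates an infinite subgroup. Let $\pi:G_0\to G$ be the projection. Choose lifts in $G_0$ of the elements of $S\cup F$, lifting $1$ to $1$, and keep the same names for them.

By (T1), there are $k$ and $o\in X_k$ such that each lift moves $o$ by at most $\delta/4$. We work in $X_k$ and write $d=d_k$. Let $\Sigma$ be the finite set of products of at most four lifts and their inverses. Its elements move $o$ by at most $\delta$.

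*Step 1: for every $w\in X_k$ with $d(o,w)\ge A$, there is a finite subgroup $E(w)\le G$ such that*
$$(w|gw)_o<A\qquad\text{whenever }g\in\Sigma\text{ and }\pi(g)\notin E(w).\tag{5}$$

Since $X_k$ is a length space, there is $x$ with $d(o,x)=A$ and $(o|w)_x\le\delta$. Then $(x|w)_o\ge A-\delta$, and $(gx|gw)_o\ge A-2\delta$ for $g\in\Sigma$. If $(w|gw)_o\ge A$, then (1) gives $(x|gx)_o\ge A-4\delta$. Hence
$$d(x,gx)\le A+(A+\delta)-2(A-4\delta)=9\delta.$$
By (T2), applied to $o$ and $x$, the images of all such $g\in\Sigma$ generate a finite group. Call it $E(w)$.

*Step 2: the elements $t_s$.*

By (T2), the group generated by the lifts of $S$ has unbounded orbits. Its generators move $o$ by at most $\delta$, so it contains an element $u$ with
$$10A\le D:=d(o,uo)\le11A.$$
Since $S$ generates an infinite group, there is $c\in S\setminus E(u^{-1}o)$. Choose $a_s$ by applying $(*)$ to $E(uo)$, and put
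$$t_s=a_s\,u\,c^{\operatorname{sgn}s}\,u^{-1}a_{-s}^{-1}\in G_0.$$
Then $t_{-s}=t_s^{-1}$ and $\pi(t_s)\in H$. We claim that
$$8A\le d(o,ft_so)\le23A,\qquad(ft_so\,|\,f't_{s'}o)_o\le A+3\delta\tag{6}$$
for all distinct $(f,s),(f',s')\in F\times I$.

Let $v=uc^{\pm1}u^{-1}$. By (5),
$$d(o,vo)=d(u^{-1}o,c^{\pm1}u^{-1}o)\ge2D-\delta-2A.$$
Also $d(uo,vo)\le D+\delta$. Hence $(uo|vo)_o\ge D-A-\delta$. Both $fa_s$ and $a_{-s}$ move $o$ by at most $\delta$, so
$$(fa_suo\,|\,ft_so)_o\ge D-A-3\delta\ge8A.\tag{7}$$
This gives the lower bound on the distance in (6). The upper bound follows from $d(o,ft_so)\le2D+3\delta$.

The element $(fa_s)^{-1}f'a_{s'}$ lies in $\Sigma$, and its image is outside $E(uo)$. By (5),
$$(fa_suo\,|\,f'a_{s'}uo)_o<A+\delta.$$
Together with (7) and (1), this proves the last inequality of (6).

From now on $t_s$ also denotes its image in $H$. Say that two pairs $(y,s),(y',s')\in H\times I$ **conflict** if
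$$ft_sy=f't_{s'}y'\quad\text{for some }f,f'\in F\text{ with }(f,s)\ne(f',s').$$
This relation is symmetric, and no pair conflicts with itself.

*Step 3: every nonempty finite set $\Omega\subset H\times I$ has one of the following properties.*

1. *Some member of $\Omega$ conflicts with no member of $\Omega$.*
2. *Some $y\in H$ occurs in exactly one or two members of $\Omega$.*

Suppose that both fail. We label each vertex of the binary tree $\mathcal T$ by a pair $(y,s_0)\in\Omega$ and an element $g\in G_0$ with $\pi(g)=y^{-1}$. Label the root in any such way.

Given a vertex labelled $(y,s_0;g)$, choose two distinct indices $s\ne s_0$ with $(y,s)\in\Omega$, one for each child. For each of them choose a conflict $ft_sy=f't_{s'}y'$ with $(y',s')\in\Omega$. Label the child by $(y',s';g')$, where
$$g'=g\,(ft_s)^{-1}f't_{s'}.$$
Then $\pi(g')=y'^{-1}$, as required.

Map the vertex labelled $g$ to $go$. Map the midpoint of the edge just described to $ho$, where $h=g(ft_s)^{-1}$. We check the hypotheses of Lemma 4.1 along the subdivided tree.

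- By (6), every half-edge has length between $8A$ and $23A$.
- The neighbours of the midpoint $ho$ are $hft_so$ and $hf't_{s'}o$. By (6), their Gromov product at $ho$ is at most $2A$.
- The neighbours of a vertex $go$ have the form $gt_{-s}f^{-1}o$, with pairwise distinct indices $s$. These indices are the two chosen ones and, except at the root, $s_0$. Each neighbour is within $\delta$ of the corresponding $gt_{-s}o$. By (6), their pairwise Gromov products at $go$ are at most $A+5\delta\le2A$.

Lemma 4.1, with constant $2A$, shows that every geodesic segment of $\mathcal T$ becomes a $K$-path. By Proposition 4.3, the labels $g$ along some infinite ray are pairwise distinct in every $G_j$ with $j\ge k$. They are therefore pairwise distinct in $G$. But their images lie in the finite set $\{y^{-1}:(y,s)\in\Omega\}$, a contradiction.

*Step 4: the sets $C_s$.*

We claim that every finite $\Omega\subset H\times I$ has a subset $Q$ such that each $y$ occurs at most twice in $Q$, and $\Omega\setminus Q$ contains no conflict. Use induction on $|\Omega|$ and Step 3. In case (1), remove the member in question and keep the set $Q$ given by induction. In case (2), remove all members containing $y$, apply induction, and add those members to $Q$.

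By compactness of $\{0,1\}^{H\times I}$, there is such a set $Q$ for $\Omega=H\times I$. Put
$$C_s=\{t_sy:y\in H,\ (y,s)\notin Q\}.$$
The absence of conflicts is (S1). The bound on $Q$ is (S2) with $r=2$. ∎

*Proof of Theorem B.* By Proposition 3.2, $G=\Gamma/\Gamma^n$ has a tower.

(1) Suppose $H\le G$ contains an infinite finitely generated subgroup $H_0$. Let $S$ be the ball of radius $3$ in $H_0$. For every finite $E\le G$, the Schreier graph of $H_0/(H_0\cap E)$ is infinite and connected. So $S$ meets at least four left cosets of $E$, and $(*)$ holds for $F=\{1\}$ and $M=2$. By Proposition 5.1 and Lemma 2.1(2), $H$ is not amenable.

(2) Let $H\ne1$ be C\*-simple. Then $H$ is not amenable, and so not locally finite. Given $F$ and $M$, choose $b_s\in H$ such that the elements $fb_s$, for $(f,s)\in F\times I$, are pairwise distinct. Put
$$F'=\{(fb_s)^{-1}f'b_{s'}:(f,s)\ne(f',s')\}\subset H\setminus\{1\}.$$
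Haagerup [Ha] and Kennedy [Ke] proved that C\*-simple groups have the Powers averaging property. Thus there are $h_1,\dots,h_l\in H$ with
$$\Big\|\frac1l\sum_{j=1}^l\sum_{g\in F'}\lambda_H(h_j^{-1}gh_j)\Big\|<1.$$
Let $E\le G$ be finite. Apply the vector state of the normalized indicator function of $E\cap H$. This gives
$$\frac1l\sum_{j=1}^l|h_j^{-1}F'h_j\cap E|<1.$$
So $h_j^{-1}F'h_j\cap E=\emptyset$ for some $j$. Hence $(*)$ holds with $S=\{b_sh_j:s\in I,\ j\le l\}$ and $a_s=b_sh_j$.

By Proposition 5.1, $H$ has $(F,M,2)$-systems for all $F$ and $M$. Lemma 2.1(1) completes the proof. ∎

## 6. Proof of Theorem A

Let $m\ge2$ be finite, and let $n\ge2^{48}$ be odd or divisible by $2^9$. Let $n_2$ be the largest power of $2$ dividing $n$. We use the following facts about $B(m,n)$.

- **(B1)** It is infinite and has trivial centre. For odd $n$, its finite subgroups are cyclic. For even $n$, each finite subgroup embeds in a direct product of a dihedral group of order $2n$ and dihedral groups of order $2n_2$.
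- **(B2)** Every infinite locally finite subgroup lies in a unique maximal locally finite subgroup.
- **(B3)** Every finite subgroup with infinite centralizer is a $2$-group.
- **(B4)** It contains a copy of $B(\aleph_0,n)$.

Statement (B1) is [Iv, Theorem A]. For even $n$, (B2)–(B4) are proved in [IO]. For large odd $n$, (B2) is vacuous, (B3) holds because centralizers of nontrivial elements are cyclic [Ol], and (B4) is classical (see, for example, [OO, §3.3]).

By (B1), the elements of odd order in a finite subgroup form a normal subgroup of order at most $n$. Also, the finite $2$-subgroups have nilpotency class bounded in terms of $n$.

Choose $n_0$ so that these facts hold and Theorem B applies to the free group of rank $2$. The implication (3)⇒(4) is [Oz, Theorem 14], and (4)⇒(2) is [Ro, Theorem 3.1]. The implication (2)⇒(1) is standard: a nontrivial finite normal subgroup gives a nontrivial central projection. It remains to prove (1)⇒(3) and the last two assertions.

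### (1)⇒(3) for countable $H$

By (B4), we may assume that $H\le B:=B(2,n)$. By Theorem B(2), it suffices to show that $H$ is C\*-simple.

First, $H$ is not locally finite. If it were, its elements of odd order would form a finite normal subgroup, which is trivial by (1). Then $H$ would be a nontrivial nilpotent torsion group. A nontrivial central element would generate a finite normal subgroup, contradicting (1).

Let $Z$ be the Furstenberg boundary of $H$. The point stabilizers $H_z$ are amenable [BKKO], so they are locally finite by Theorem B(1). Suppose that $H$ is not C\*-simple. By [KK], some $f\ne1$ fixes a nonempty open set $U\subset Z$ pointwise.

We claim that $H_z\cap H_{z'}$ is infinite for all $z,z'\in Z$. Suppose it is finite. Then the kernel of the action is finite, hence trivial by (1). By adding finitely many points to $\{z,z'\}$, we obtain a finite set $P\subset Z$ with trivial pointwise stabilizer. By minimality and strong proximality, $hP\subset U$ for some $h\in H$. Then $h^{-1}fh\ne1$ fixes $P$ pointwise, a contradiction.

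By the claim and (B2), all the groups $H_z$ lie in one maximal locally finite subgroup $L\le B$. By uniqueness, $H$ normalizes $L$. For $h\in H$, the group $L\langle h\rangle$ contains $L$ with finite index, so it is locally finite. Hence $h\in L$. Thus $H$ is locally finite, a contradiction.

### (1)⇒(3) for arbitrary $H$

By Dietzmann's lemma, condition (1) for a torsion group says that all nontrivial conjugacy classes are infinite. By repeatedly adjoining countably many conjugating elements, we can place any finite $F\subset H$ in a nontrivial countable subgroup $H_0$ with the same property.

The countable case gives $(F,M,2)$-systems in $H_0$ for all $M$. Multiplying the sets $C_s$ on the right by a transversal for $H_0\backslash H$ gives such systems in $H$. Now apply Lemma 2.1.

### The last two assertions

Let $V$ be a finite normal subgroup of $B(m,n)$. It lies in a subgroup generated by finitely many basis elements, so we may assume that $m$ is finite. Its centralizer has finite index, so $V$ is a $2$-group by (B3).

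Let $g$ have odd order. The elements of odd order in the finite group $V\langle g\rangle$ form a normal subgroup that meets $V$ trivially. So $g$ centralizes $V$. It follows that $B(m,n)$ acts on $V$ through a finite $2$-group. If $V\ne1$, this action fixes a nontrivial element, contradicting the triviality of the centre. Thus $B(m,n)$ satisfies (1).

Finally, let $n$ be odd and let $H$ be non-cyclic. Finite subgroups are cyclic of order at most $n$, so $H$ contains an infinite finitely generated subgroup. A finite normal subgroup $V$ of $H$ is centralized by a finite-index subgroup of it. By (B3), applied in finite rank, $V$ is a $2$-group. As $n$ is odd, $V=1$. ∎

## 7. Proof of Theorem C

The group $G=W/R$ is nontrivial and has trivial amenable radical. It therefore acts faithfully on its Furstenberg boundary $Z$ [Fu]. Fix $z_0\in Z$.

**Contracting measures.** For every nonempty open $V\subset Z$ there is a finitely supported probability measure $\mu_V$ on $G$ with
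$$\mu_V\{\gamma:\gamma z\in V\}\ge7/8\qquad\text{for all }z\in Z.\tag{8}$$
This is a standard Hahn–Banach argument (compare [Ha]). Choose $\psi\in C(Z)$ with $0\le\psi\le1_V$ and $\max\psi=1$. Suppose that no convex combination of translates of $\psi$ is everywhere greater than $7/8$. Then some probability measure on $Z$ gives every translate integral at most $7/8$. This contradicts minimality and strong proximality.

**The elements $t_s$.** Fix a finite set $1\in F\subset G$, represented by words in the basis of $W$. Let $t_1,\dots,t_M$ be the images of $M$ basis elements that do not occur in these words, and put $t_{-i}=t_i^{-1}$.

For any $g_1,\dots,g_M\in G$, some endomorphism of $G$ fixes $F$ pointwise and sends $t_i$ to $g_i$. To see this, prescribe an endomorphism of $W$ accordingly on the finitely many basis elements involved. Map the remaining basis elements onto the whole basis. This endomorphism is surjective, so it maps $R$ into $R$ and descends to $G$.

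**The sets $C_s$.** For each $g\in F^{-1}F$, choose nonempty open sets $V_g^0,V_g^1\subset Z$ as follows.

- If $g=1$, let them be disjoint.
- If $g\ne1$, let both equal a set $V$ with $gV\cap V=\emptyset$.

For a fixed $g$, let $(b_s,\gamma_s)$, for $s\in I$, be independent random pairs. Here $b_s$ is uniform on $\{0,1\}$ and, given $b_s$, the element $\gamma_s$ has law $\mu_{V_g^{b_s}}$. For each of the finitely many outcomes, choose an endomorphism $\phi$ of $G$ that fixes $F$ and satisfies $\phi(t_s)=\gamma_s\gamma_{-s}^{-1}$ for all $s$. Put
$$C_s^g=\big\{y\in G:\ \mathbb P\big(\phi(y)z_0\in V_g^{b_s}\big)>3/4\big\},\qquad C_s=\bigcap_{g\in F^{-1}F}C_s^g.$$

**Verification of (S1).** Suppose that $fy=f'y'$ with $y\in C_s$ and $y'\in C_{s'}$. Put $g=f^{-1}f'$, and use the experiment associated with $g$. With probability greater than $1/2$, both
$$\phi(y')z_0\in V_g^{b_{s'}}\qquad\text{and}\qquad g\,\phi(y')z_0\in V_g^{b_s}$$
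hold. This is impossible if $g\ne1$. If $g=1$, it forces $\mathbb P(b_s=b_{s'})>1/2$, so $s=s'$.

**Verification of (S2).** Fix $g$ and $y$. Let $J$ be a nonempty set of indices of the same sign with $t_sy\notin C_s^g$ for all $s\in J$. The triples $(b_s,\gamma_s,\gamma_{-s})$, for $s\in J$, are independent. They have a common law $\nu$, whose finite support $\Lambda_g$ does not depend on $M$. Let $\hat\nu$ be their empirical distribution. By the variance bound and Cauchy–Schwarz,
$$\mathbb E\|\hat\nu-\nu\|_1\le\sum_{\xi\in\Lambda_g}\sqrt{\nu(\xi)/|J|}\le\sqrt{|\Lambda_g|/|J|}.$$

For $z\in Z$, let
$$N(z)=\{(b,\gamma,\gamma')\in\Lambda_g:\gamma\gamma'^{-1}z\notin V_g^b\}.$$
By (8), $\nu(N(z))\le1/8$. So $\hat\nu(N(z))\le1/8+\|\hat\nu-\nu\|_1$ for all $z$ simultaneously. In particular this holds at the random point $z=\phi(y)z_0$.

For each $s\in J$, the assumption $t_sy\notin C_s^g$ says that the $s$-th triple lies in $N(\phi(y)z_0)$ with probability at least $1/4$. Therefore
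$$\frac14\le\mathbb E\,\hat\nu\big(N(\phi(y)z_0)\big)\le\frac18+\sqrt{|\Lambda_g|/|J|},$$
and $|J|\le64|\Lambda_g|$.

Summing over both signs and all $g$ gives (S2) with $r=128\sum_g|\Lambda_g|$, which is independent of $M$. By Lemma 2.1, $G$ has $\mathrm P_{\rm PHP}$.

If $R=1$, it follows that $C^*_r(W)$ is completely selfless. If $R\ne1$, then $W$ is not even C\*-simple. ∎
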